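\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OP}{\mathbb{O}P^2}
\newcommand{\K}{\mathcal{K}}
\newcommand{\el}{\mathrm{ell}}
\newcommand{\String}{\mathrm{String}}

\title{The universal multiplicative genus for string manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that the Witten genus is multiplicative in every fibre bundle with compact structure group whose total space is string.
As an application we determine the universal multiplicative genus for string manifolds over the rationals. It is the pair formed by the Witten genus and Ochanine's elliptic genus. This answers a question of McTague.
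\end{abstract}

\maketitle

\section{Introduction}

This note is about the behaviour of genera in fibre bundles of string manifolds.
All manifolds are smooth, closed and oriented, and structure groups preserve the orientation of the fibre.
A manifold is string if it is Spin and its class \(\frac{p_1}{2}\) vanishes.
A genus \(\varphi\) with values in a \(\Q\)-algebra is called \emph{multiplicative} for a class of manifolds if
\[\varphi(E)=\varphi(F)\varphi(B)\]
for every bundle \(F\to E\to B\) with compact connected structure group such that \(F\), \(E\) and \(B\) belong to the class.
It is \emph{universal} if every other multiplicative genus factors through it.
Two cases are classical:
\begin{itemize}
\item For oriented manifolds the universal multiplicative genus is the signature. This is due to Chern, Hirzebruch and Serre \cite{CHS} and Borel and Hirzebruch \cite{BH}.
\item For Spin-manifolds it is the elliptic genus \(\varphi_\el\). This is due to Ochanine \cite{Oc}, Taubes \cite{Ta} and Bott and Taubes \cite{BT}; see also \cite[Chapter 4]{HBJ}.
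\end{itemize}

In 2010 McTague \cite[Section 1]{McT} asked for the universal multiplicative genus for string manifolds.
He treated bundles whose fibre is the Cayley plane \(\OP\) and whose base is an arbitrary oriented manifold.
The universal genus which is multiplicative in these bundles turned out to be built from \(\varphi_\el\) and the Witten genus \(\varphi_W\).

Two problems remain on the way from there to string manifolds.
The first is whether \(\varphi_W\) is multiplicative at all.
The vanishing theorems of Liu \cite{Liu} and Dessai \cite{De99} give multiplicativity if \(b_2(F)=0\) or if the structure group is semi-simple; see also \cite{St} for homogeneous fibres.
Wiemeler \cite{Wi} proved that \(\varphi_W(F)=0\) if a torus of rank greater than \(b_2(F)\) acts almost effectively on the string manifold \(F\).
These results do not cover torus structure groups in general.
We solve this problem as follows.

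\begin{theorem}[Corollary \ref{cor:mult}]
\label{thm:A}
Let \(F\to E\to B\) be a fibre bundle with compact structure group.
If \(E\) is Spin and \(p_1(E)\) is torsion, then
\[\varphi_W(E)=\varphi_W(F)\varphi_W(B).\]
\end{theorem}

Compactness is needed here. Li \cite{Li} has constructed a smooth \(\OP\)-bundle over \(S^8\) whose total space is string and has non-zero Witten genus.

The proof rests on the spectral sequence argument of \cite[Lemma 3.1]{Wi}.
In the Serre spectral sequence of a torus action on \(F\), the equivariant first Pontrjagin class has a component of bidegree \((2,2)\), and this component obstructs the use of Liu's theorem.
Wiemeler removes it by restricting to a suitable circle, which exists if the rank of the torus exceeds \(b_2(F)\).
We show that for a bundle the condition on \(p_1(E)\) removes it, whatever the rank is, once the structure group has been reduced as far as possible (see Lemma~\ref{lem:ss}).

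The second problem is that few bundles have a string base and a string total space, so there could be further multiplicative genera.
Let \(J\subset\Omega^{\String}_*\otimes\Q\) be spanned by the classes \([E]-[F][B]\), where \(F\to E\to B\) runs through the bundles of string manifolds with compact connected structure group.
Since the base can be multiplied by any string manifold, \(J\) is an ideal.
The universal multiplicative genus is the quotient map by \(J\).
Recall that \(\varphi_W\) maps the rational string bordism ring to the ring \(\Q[G_4,G_6]\) of modular forms, and that \(\varphi_\el\) takes values in \(\Q[\delta,\varepsilon]\).
The answer to McTague's question is:

\begin{theorem}[Theorem \ref{thm:universal}]
\label{thm:B}
We have \(J=\ker\varphi_W\cap\ker\varphi_\el\).
The pair \((\varphi_W,\varphi_\el)\) identifies \((\Omega^{\String}_*\otimes\Q)/J\) with the ring
\[\{(u,v)\in\Q[G_4,G_6]\times\Q[\delta,\varepsilon];\; v\equiv\psi(u) \bmod \varepsilon^2\},\]
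where \(\psi\) is the ring homomorphism with
\[\psi(G_4)=\tfrac{2}{15}(2\delta^2-9\varepsilon),\qquad \psi(G_6)=\tfrac{16}{63}\delta(4\delta^2+27\varepsilon).\]
\end{theorem}

This is a rational statement, and we make no claim about the integral bordism ring. It has the following consequences.

\begin{cor}[Corollary \ref{cor:final}]
\label{cor:C}
\begin{enumerate}
\item A genus of string manifolds with values in an integral domain containing \(\Q\) is multiplicative if and only if it factors through \(\varphi_W\) or through \(\varphi_\el\).
\item Let \(F\to E\to B\) be a bundle of string manifolds with compact connected structure group. If \(\dim E<28\), then \(E\) and \(F\times B\) have the same Pontrjagin numbers. This fails in dimension \(28\).
\end{enumerate}
\end{cor}

The idea of producing relations from the Cayley plane is taken from the work of Dessai \cite{De09} and McTague \cite{McT}.
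To keep the base string, we use \(18\)-dimensional fibres which are themselves \(\OP\)-bundles over \(S^2\).

Section~\ref{sec:prelim} collects the facts on genera and the two rigidity results which we use.
Theorem~\ref{thm:A} is proved in Section~\ref{sec:witten}.
In Section~\ref{sec:cayley} we construct bundles of string manifolds and derive a functional equation from them.
This equation is evaluated in Section~\ref{sec:universal}, where Theorem~\ref{thm:B} and Corollary~\ref{cor:C} are proved.

\section{Preliminaries}
\label{sec:prelim}

Here we fix our notation for genera. A general reference is \cite{HBJ}.

A genus of oriented manifolds with values in a \(\Q\)-algebra is given by a power series
\(f(x)=x\exp(-\sum_{k\geq1}c_kx^{2k})\).
If \(V\) is a real vector bundle with formal roots \(\pm x_i\), we put
\[\K_f(V)=\prod_i\frac{x_i}{f(x_i)}.\]
The value of the genus on \(M\) is \(\langle\K_f(TM),[M]\rangle\).
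If the \(c_k\) are indeterminates \(s_k\) of degree \(k\), then by Thom's theorem this genus is an isomorphism \(\Omega_*^{SO}\otimes\Q\to\Q[s_1,s_2,\dots]\). Degree \(k\) corresponds to dimension \(4k\).
Because \(H^*(B\String;\Q)=H^*(BSO;\Q)/(p_1)\), it identifies \(\Omega_*^{\String}\otimes\Q\) with
\[A=\Q[s_2,s_3,\dots].\]
Under this identification a genus with coefficients \(c_k\) is the homomorphism \(s_k\mapsto c_k\).
From now on the letter \(f\) without an index denotes the series
\[f(x)=xe^{-S(x)},\qquad S(x)=\sum_{k\geq2}s_kx^{2k}.\]
So \([M]=\langle\K_f(TM),[M]\rangle\in A\) for every string manifold \(M\).

The Witten genus belongs to the series
\[f_W(x)=(e^{x/2}-e^{-x/2})\prod_{k=1}^\infty\frac{(1-e^xq^k)(1-e^{-x}q^k)}{(1-q^k)^2}.\]
Its coefficients are \(c_k=2G_{2k}/(2k)!\), where \(G_{2k}=-\frac{B_{2k}}{4k}+\sum_{n\geq 1}\sum_{d|n}d^{2k-1}q^n\) is the Eisenstein series \cite{Za}.
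The elliptic genus belongs to the odd series \(f_\el=x+\dots\) with
\((f_\el')^2=1-2\delta f_\el^2+\varepsilon f_\el^4\).
For it one has \(c_1=\delta/3\). The next two coefficients of these genera are
\begin{equation}
\label{eq:values}
\begin{aligned}
\varphi_W(s_2)&=\frac{G_4}{12},&\varphi_W(s_3)&=\frac{G_6}{360},\\
\varphi_\el(s_2)&=\frac{2\delta^2-9\varepsilon}{90},&\qquad\varphi_\el(s_3)&=\frac{2\delta(4\delta^2+27\varepsilon)}{2835}.
\end{aligned}
\end{equation}
Applying the two genera to the coefficients of \(f\) gives
\begin{equation}
\label{eq:special}
\varphi_W(f)=\sigma(x),\qquad\varphi_\el(f)=e^{\delta x^2/3}f_\el(x).
\end{equation}
Here \(\sigma\) is the Weierstrass function of the lattice \(2\pi i(\Z+\tau\Z)\), and \(q=e^{2\pi i\tau}\).

Let \(\pi:E\to B\) be a fibre bundle with vertical tangent bundle \(T_vE\), and let \(\pi_*\) denote integration over the fibre.
For each of the above series we have
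\begin{equation}
\label{eq:fibre}
\langle\K(TE),[E]\rangle=\langle\K(TB)\,\pi_*\K(T_vE),[B]\rangle.
\end{equation}
If a torus \(T\) acts on \(F\), we write \(\pi:F_T\to BT\) for the Borel construction and put \(p_1^T(F)=p_1(T_vF_T)\).
The class \(\pi_*\K(T_vF_T)\) is a power series on the Lie algebra of \(T\), whose constant term is the genus of \(F\).
For the series \(f\) we denote it by \(\Phi_F\).
If the fixed points \(y\) are isolated and have weights \(\pm w_{y,j}\), the localization formula says that
\[\Phi_F=\sum_y\pm\prod_j f(w_{y,j})^{-1}.\]
The sign compares the orientation of \(F\) with the one given by the \(w_{y,j}\).

For a Spin-manifold \(F\), the series \(\pi_*\K_{f_W}(T_vF_{S^1})\) is the Chern character of the equivariant Witten genus.
So Liu's vanishing theorem can be stated as follows.

\begin{theorem}[{\cite{Liu}, \cite[Theorem 3.2]{De00}}]
\label{thm:liu}
Let \(F\) be a Spin-manifold of even dimension with an \(S^1\)-action which lifts into the Spin-structure.
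Let \(t\) be a generator of \(H^2(BS^1;\Z)\).
If \(p_1^{S^1}(F)=\pi^*(It^2)\) modulo torsion for an integer \(I>0\), then \(\pi_*\K_{f_W}(T_vF_{S^1})=0\).
\end{theorem}

We also use the multiplicativity of the elliptic genus.

\begin{theorem}[{\cite{Ta}, \cite{BT}, \cite[Chapter 4]{HBJ}}]
\label{thm:bt}
If \(F\to E\to B\) is a bundle with compact connected structure group and \(F\) is Spin, then \(\varphi_\el(E)=\varphi_\el(F)\varphi_\el(B)\).
\end{theorem}

\section{Fibre bundles and the Witten genus}
\label{sec:witten}

The aim of this section is Theorem~\ref{thm:A}. Cohomology is taken with rational coefficients.
The first lemma is a version of \cite[Lemma 3.1]{Wi} for bundles.

\begin{lemma}
\label{lem:ss}
Let a torus \(T\) act on a connected manifold \(F\).
Let \(B\) be connected, and let \(c:B\to BT\) be a map which is injective on \(H^2\).
Denote by \(E\to B\) the pull-back of \(F_T\) and by \(\bar c:E\to F_T\) the induced map.
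If \(a\in H^4(F_T)\) and \(\bar c^*a\) lies in the image of \(H^4(B)\), then \(a\) lies in the image of \(H^4(BT)\).
\end{lemma}
\begin{proof}
Let \(E_r\) and \(\hat E_r\) be the Serre spectral sequences of \(F_T\to BT\) and \(E\to B\).
Their coefficient systems are trivial because \(T\) is connected.
On the \(E_2\)-terms \(\bar c\) induces the map \(c^*\otimes1\).

The class \(a\) restricts to zero on \(F\), and \(BT\) has no cohomology in odd degrees.
So \(a\) has filtration at least two.
Let \(\tilde a\in E_2^{2,2}=H^2(BT)\otimes H^2(F)\) represent its class in \(E_\infty^{2,2}\).
Since \(\bar c^*a\) has filtration four, \((c^*\otimes1)\tilde a\) represents zero in \(\hat E_\infty^{2,2}\).
The only differential which ends in bidegree \((2,2)\) is \(d_2\).
Hence there is a \(b\in\hat E_2^{0,3}=H^3(F)=E_2^{0,3}\) with
\[(c^*\otimes1)\tilde a=\hat d_2b=(c^*\otimes1)d_2b.\]
The map \(c^*\otimes1\) is injective on \(E_2^{2,2}\). Therefore \(\tilde a=d_2b\), and \(a\) has filtration at least three.
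As \(E_2^{3,1}=0\), it has filtration four, which is the claim.
\end{proof}

The assumption on \(c\) can always be arranged.

\begin{lemma}
\label{lem:reduce}
Let \(G\) be a compact Lie group and \(\mathcal P\) a principal \(G\)-bundle over a connected manifold \(B\).
Then there are a connected manifold \(B'\), a map \(\rho:B'\to B\) and a reduction of \(\rho^*\mathcal P\) to a possibly trivial torus \(T\subset G\) such that
\(\rho^*:H^*(B)\to H^*(B')\) and \(H^2(BT)\to H^2(B')\) are injective.
\end{lemma}
\begin{proof}
On a finite covering of \(B\) the structure group reduces to the identity component of \(G\).
On the associated flag bundle it reduces further to a maximal torus.
Both projections are injective in rational cohomology.
So there are triples \((B',\rho,T)\) with \(\rho^*\) injective. Choose one for which \(\dim T\) is minimal.

Suppose that \(H^2(BT)\to H^2(B')\) has a kernel.
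Then some non-trivial character \(\chi\) of \(T\) defines a line bundle over \(B'\) whose first Chern class is torsion.
After replacing \(\chi\) by a power, this line bundle is trivial.
So the structure group reduces to \(\ker\chi\).
On a finite covering of \(B'\) it reduces to the identity component of \(\ker\chi\), which contradicts minimality.
\end{proof}

Together with Liu's theorem these lemmas give the following result.

\begin{theorem}
\label{thm:strict}
Let \(\pi:E\to B\) be a bundle with compact structure group whose fibre \(F\) is Spin.
Assume that \(p_1(T_vE)\) lies in the image of \(\pi^*:H^4(B)\to H^4(E)\).
Then
\[\pi_*\K_{f_W}(T_vE)=\varphi_W(F)\cdot1\in H^*(B)[[q]].\]
\end{theorem}
\begin{proof}
We may assume that \(B\) is connected.
The assumption is preserved under pull-backs, and the conclusion can be checked after a pull-back which is injective in cohomology.
By Lemma~\ref{lem:reduce} we may therefore assume that the structure group is a torus \(T\) and that the classifying map \(B\to BT\) is injective on \(H^2\).
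We can now treat the components of \(F\) separately, so let \(F\) be connected.
Lemma~\ref{lem:ss} shows that \(p_1^T(F)\) is pulled back from \(BT\).

It suffices to prove that the power series \(w=\pi_*\K_{f_W}(T_vF_T)\) is constant.
This is clear if \(T\) acts trivially on \(F\). If \(\dim F\) is odd, then \(w=0\) for degree reasons.
In the remaining case we show that \(w=0\) as well.

Let \(\nu:S^1\to T\) be a homomorphism for which the induced action on \(F\) is non-trivial.
We claim that \(\nu^*w=0\).
Replacing \(\nu\) by \(\nu^2\), we may assume that the action lifts into the Spin-structure.
If it has no fixed point, the claim follows from the localization formula.
Otherwise write \(p_1^{S^1}(F)=\pi^*(It^2)\) and restrict to a fixed point.
This shows that \(I\) is the sum of the squares of the weights at that point.
Since \(F\) is connected, some weight is non-zero.
So \(I\) is a positive integer, and the claim follows from Theorem~\ref{thm:liu}.

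The homomorphisms \(\nu\) just considered are the lattice points outside a proper subspace of the Lie algebra of \(T\).
Each homogeneous component of each \(q\)-coefficient of \(w\) is a polynomial which vanishes at all these points.
Hence \(w=0\).
\end{proof}

\begin{cor}
\label{cor:mult}
Let \(F\to E\to B\) be a fibre bundle with compact structure group.
If \(E\) is Spin and \(p_1(E)\) is torsion, then \(\varphi_W(E)=\varphi_W(F)\varphi_W(B)\).
\end{cor}
\begin{proof}
The fibre has trivial normal bundle in \(E\), so it is Spin.
From \(TE=\pi^*TB\oplus T_vE\) we get \(p_1(T_vE)=-\pi^*p_1(B)\) in rational cohomology.
Now combine Theorem~\ref{thm:strict} with (\ref{eq:fibre}).
\end{proof}

\section{Cayley plane bundles over the two-sphere}
\label{sec:cayley}

We now construct elements of the ideal \(J\subset A\).
The next lemma turns a torus action into bundles of string manifolds.

\begin{lemma}
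\label{lem:realize}
Let a torus \(T\) act on a manifold \(F\).
Assume that \(T_vF_T\) is Spin and that \(\frac{p_1}{2}(T_vF_T)=\pi^*\lambda\) for some non-zero \(\lambda\in H^4(BT;\Z)\).
Then every homogeneous component of \(\Phi_F\) of positive degree vanishes in
\((A/J)\otimes H^*(BT;\Q)/(\lambda)\).
\end{lemma}
\begin{proof}
Let \(Z\) be the homotopy fibre of \(\lambda:BT\to K(\Z,4)\).
The fibre of \(Z\to BT\) is rationally a three-sphere whose generator transgresses to \(\lambda\).
Since \(\lambda\) is not a zero divisor, \(H^*(Z;\Q)=H^*(BT;\Q)/(\lambda)\).

By Serre's theorem, framed bordism and homology agree rationally.
So for \(j>0\) the group \(H_j(Z;\Q)\) is spanned by the fundamental classes of stably parallelizable manifolds \(B\) with maps to \(Z\).
Given such a \(B\), let \(c:B\to BT\) be the composite map and let \(E\to B\) be the pull-back of \(F_T\).
Then \(B\) is string and \([B]=0\) in \(A\).
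The manifolds \(F\) and \(E\) are string as well, because \(c^*\lambda=0\).
By (\ref{eq:fibre}),
\[\langle c^*\Phi_F,[B]\rangle=[E]=[E]-[F][B]\in J.\qedhere\]
\end{proof}

Let \(T^4\) be a maximal torus of \(F_4\).
We choose coordinates \(a_1,\dots,a_4\) on its Lie algebra in which the short roots are \(\pm a_i\pm a_j\), \(i<j\).
These roots generate the character lattice, so every integer vector defines a homomorphism \(S^1\to T^4\).

The short roots fall into three orthogonal frames \(\{\pm a_i\pm a_j,\pm a_k\pm a_l\}\), one for each partition of \(\{1,2,3,4\}\) into two pairs.
The roots of \(\mathrm{Spin}(9)\subset F_4\) are the long roots and one of these frames.
Hence \(T^4\) has three fixed points on \(\OP=F_4/\mathrm{Spin}(9)\), and at each of them the weights are the short roots outside one frame.
Because \(\OP\) is \(7\)-connected, its equivariant first Pontrjagin class is pulled back from \(BT^4\). Restriction to a fixed point gives
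\begin{equation}
\label{eq:p1}
p_1^{T^4}(\OP)=4(a_1^2+a_2^2+a_3^2+a_4^2).
\end{equation}

We put
\[g(x,y)=\Phi_{\OP}(x,y,0,0),\qquad \mu=ff''-(f')^2.\]

\begin{lemma}
\label{lem:equation}
For a suitable orientation of \(\OP\) we have, in \(A[[x,y]]\),
\begin{equation}
\label{eq:main}
f(x+y)f(x-y)\bigl(1-g(x,y)f(x)^4f(y)^4\bigr)=\mu(x)f(y)^2-f(x)^2\mu(y).
\end{equation}
\end{lemma}
\begin{proof}
Let \(\Delta_{ij}=f(a_i+a_j)f(a_i-a_j)\).
By the localization formula,
\[\Phi_{\OP}\prod_{i<j}\Delta_{ij}=\pm\Delta_{12}\Delta_{34}\pm\Delta_{13}\Delta_{24}\pm\Delta_{14}\Delta_{23}.\]
The left hand side vanishes to order at least \(12\) at the origin. So the terms of order four on the right cancel.
Up to a factor, the only linear relation between the three products \((a_i^2-a_j^2)(a_k^2-a_l^2)\) has the signs \(+,-,+\).
We orient \(\OP\) so that these are the signs in the formula.

Now put \(a_1=x\), \(a_2=y\), \(a_4=0\).
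Then \(\Delta_{14}=f(x)^2\), \(\Delta_{24}=f(y)^2\), and modulo \(a_3^4\) we have
\[\Delta_{34}\equiv a_3^2,\qquad\Delta_{13}\equiv f(x)^2+\mu(x)a_3^2,\qquad\Delta_{23}\equiv f(y)^2+\mu(y)a_3^2.\]
Comparing the coefficients of \(a_3^2\) gives
\[g\,\Delta_{12}f(x)^4f(y)^4=\Delta_{12}-\mu(x)f(y)^2+f(x)^2\mu(y).\qedhere\]
\end{proof}

Applied to \(\OP\) itself, Lemma~\ref{lem:realize} only gives information on the cone where (\ref{eq:p1}) vanishes.
Twisting over a two-sphere gives more.

\begin{lemma}
\label{lem:radial}
The image of \(g\) in \((A/J)[[x,y]]\) is a power series in \(x^2+y^2\).
\end{lemma}
\begin{proof}
Fix integers \(k,l\), not both zero, and an integer \(N\geq1\).
Let \(T=S^1\times S^1\), and let \(u,v\in H^2(BT;\Z)\) be the two standard characters.
Let \(T\) act on \(\C P^1\) through the representation with weights \(u\) and \(-u\).
The equivariant Chern class \(z\) of the tautological bundle restricts to \(\pm u\) at the two fixed points and satisfies \(z^2=u^2\).
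The tangent bundle has equivariant Chern class \(-2z\).

Using the tautological bundle and the character \(v\), we form the \(T\)-equivariant principal \(T^4\)-bundle over \(\C P^1\) with Chern classes
\[(a_1,a_2,a_3,a_4)=(Nkz+lv,\;Nlz-kv,\;0,\;0).\]
Let \(F\) be the associated \(\OP\)-bundle. It is a \(T\)-manifold of dimension \(18\).
The tangent bundle along \(\OP\) is pulled back from \((\OP)_{F_4}=B\mathrm{Spin}(9)\), so it is Spin. Since \(-2z\) is even, \(T_vF_T\) is Spin.
In the sum \(a_1^2+a_2^2\) the mixed terms \(zv\) cancel.
So (\ref{eq:p1}) gives \(p_1^T(F)=2\pi^*\lambda\) with
\[\lambda=2u^2+2(k^2+l^2)(N^2u^2+v^2).\]
As \(H^*(F_T;\Z)\) is torsion-free, we have \(\frac{p_1}{2}(T_vF_T)=\pi^*\lambda\).
Thus Lemma~\ref{lem:realize} applies to \(F\).

Integrating first over \(\OP\) and then localizing on \(\C P^1\), we find
\[\pm f(2u)\Phi_F=g(Nku+lv,\,Nlu-kv)-g(-Nku+lv,\,-Nlu-kv).\]
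The constant term of \(\Phi_F\) is zero, because \(\dim F\) is not divisible by four.
Hence the right hand side vanishes modulo \(J\) and \(\lambda\).

Let \(\gamma\in\Q[x,y]\) be obtained from a homogeneous component of \(g\) by applying a linear form \(A/J\to\Q\) to its coefficients.
We have shown that the homogeneous polynomial
\[\gamma(kw+lv,\,lw-kv)-\gamma(-kw+lv,\,-lw-kv)\]
vanishes at all \((w,v)\in\C^2\) with
\[(N^{-2}+k^2+l^2)w^2+(k^2+l^2)v^2=0.\]
As \(N\) varies, these equations define infinitely many lines. So the polynomial is zero.
This means that \(\gamma\) is invariant under the reflection in the line spanned by \((l,-k)\).
These reflections generate a dense subgroup of \(O(2)\).
Therefore \(\gamma\) is a multiple of a power of \(x^2+y^2\).
\end{proof}

\section{An application to multiplicative genera}
\label{sec:universal}

In this last section we compute \(A/J\).
Write \(g(x,0)=\sum_{i\geq0}h_ix^{2i}\). Then \(h_i\in A\) has degree \(i+4\).
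We bound \(A/J\) from above in one lemma and from below in another.

\begin{lemma}
\label{lem:upper}
As a \(\Q[s_2,s_3]\)-module, \(A/J\) is generated by \(1,h_0,h_1,h_2\).
\end{lemma}
\begin{proof}
Let \(\bar A=A/(J+(s_2,s_3))\).
By the graded Nakayama lemma it suffices to show that these four elements span \(\bar A\).

We first rewrite equation (\ref{eq:main}).
Put \(X=x^2\), \(Y=y^2\), \(K=X+Y\) and \(\Pi=XY\), and let
\[P_j=X^j+Y^j,\qquad H_j=X^j+X^{j-1}Y+\dots+Y^j.\]
We abbreviate
\begin{align*}
\Sigma&=S(x)+S(y),\\
U&=S(x+y)+S(x-y)-2\Sigma,\\
V&=\frac{S''(x)-S''(y)}{X-Y}=\sum_{k\geq2}2k(2k-1)s_kH_{k-2}.
\end{align*}
Since \(\mu=-e^{-2S}(1+x^2S'')\), equation (\ref{eq:main}) is equivalent to
\begin{equation}
\label{eq:exp}
1-g\,\Pi^2e^{-4\Sigma}=e^U(1-\Pi V).
\end{equation}
The binomial theorem gives \(U-\Pi V=2\Pi^2\sum_{k\geq4}s_kL_k\) with
\[L_k=\sum_{j=2}^{k-2}\left[\binom{2k}{2j}-\binom{2k}{2}\right]X^{k-2-j}Y^{j-2}.\]
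Let \(\mathfrak m=(s_2,s_3,\dots)\). The coefficients of \(g\) lie in \(\mathfrak m\).
Taking logarithms in (\ref{eq:exp}) and dividing by \(\Pi^2\), we get
\begin{equation}
\label{eq:log}
g+2\sum_{k\geq4}s_kL_k\equiv\tfrac12V^2+4g\Sigma-\tfrac12\Pi^2g^2\mod\mathfrak m^3.
\end{equation}
The terms of degree \(d-4\) in \(X,Y\) have coefficients of degree \(d\) in \(A\).
We call them the part of degree \(d\), and expand them in the basis \(K^{d-4-2i}\Pi^i\).
By Lemma~\ref{lem:radial}, over \(\bar A\) the first summand \(g\) contributes only for \(i=0\).

\emph{Step 1: Generators.}
We have \(L_4=42\), \(L_5=165K\) and \(L_6=429K^2\).
In degrees at most six all decomposable elements lie in \((s_2,s_3)\).
So in \(\bar A\) we have
\begin{equation}
\label{eq:h}
h_0=-84s_4,\qquad h_1=-330s_5,\qquad h_2=-858s_6.
\end{equation}
For \(k\geq7\) the coefficient of \(K^{k-6}\Pi\) in \(L_k\) is
\begin{multline*}
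\left[\binom{2k}{6}-\binom{2k}{2}\right]-(k-4)\left[\binom{2k}{4}-\binom{2k}{2}\right]\\
=\frac1{45}\binom{2k}{2}(2k+1)(k-4)(k-5)(k-6).
\end{multline*}
This is non-zero. Hence (\ref{eq:log}) shows that \(s_k\) is decomposable in \(\bar A\) for all \(k\geq7\).
So \(\bar A\) is generated as an algebra by \(s_4,s_5,s_6\), and \(\bar A_7=0\).

\emph{Step 2: Products.}
We show that \(\bar A_d=0\) for \(d=8,\dots,12\), in this order.
Assume that \(\bar A\) vanishes in the degrees \(7,\dots,d-1\).
Then \(\mathfrak m^3\) maps to zero in \(\bar A_d\). This holds for degree reasons if \(d\leq11\), and because \(s_4^2=0\) if \(d=12\).
Moreover, in the part of degree \(d\) of the right hand side of (\ref{eq:log}) we may substitute
\begin{align*}
V&=56s_4H_2+90s_5H_3+132s_6H_4,\\
\Sigma&=s_4P_4+s_5P_5+s_6P_6,\\
g&=-84s_4-330s_5K-858s_6K^2.
\end{align*}
For \(d=8,\dots,12\) this part is, respectively,
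\begin{align*}
&s_4^2\,(1568H_2^2-336P_4-3528\Pi^2),\\
&s_4s_5\,(5040H_2H_3-336P_5-1320KP_4-27720K\Pi^2),\\
&s_4s_6\,(7392H_2H_4-336P_6-3432K^2P_4-72072K^2\Pi^2)\\
&\qquad\qquad+s_5^2\,(4050H_3^2-1320KP_5-54450K^2\Pi^2),\\
&s_5s_6\,(11880H_3H_4-1320KP_6-3432K^2P_5-283140K^3\Pi^2),\\
&s_6^2\,(8712H_4^2-3432K^2P_6-368082K^4\Pi^2).
\end{align*}
Both \(P_j\) and \(H_j\) satisfy the recursion \(Z_j=KZ_{j-1}-\Pi Z_{j-2}\), with \(P_0=2\), \(H_0=1\) and \(P_1=H_1=K\).
Expanding with this rule and comparing the coefficients of \(K^{d-4-2i}\Pi^i\) in (\ref{eq:log}), we obtain the relations in Table~\ref{tab:relations}.

\begin{table}
\centering
\begin{tabular}{|c|c|l|}
\hline
\(d\)&\(i\)&element which vanishes in \(\bar A_d\)\\\hline\hline
\(8\)&\(1\)&\(2176s_8+1792s_4^2\)\\
&\(2\)&\(748s_8+2632s_4^2\)\\\hline
\(9\)&\(1\)&\(7752s_9+8160s_4s_5\)\\
&\(2\)&\(5814s_9+21960s_4s_5\)\\\hline
\(10\)&\(1\)&\(21280s_{10}+13824s_4s_6+9600s_5^2\)\\
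&\(2\)&\(26790s_{10}+52392s_4s_6+44850s_5^2\)\\
&\(3\)&\(1672s_{10}+6720s_4s_6\)\\\hline
\(11\)&\(1\)&\(49588s_{11}+34320s_5s_6\)\\
&\(2\)&\(93610s_{11}+229020s_5s_6\)\\\hline
\(12\)&\(1\)&\(103040s_{12}+31680s_6^2\)\\
&\(2\)&\(272550s_{12}+303138s_6^2\)\\\hline
\end{tabular}
\medskip
\caption{The coefficients of \(K^{d-4-2i}\Pi^i\) in the difference of the two sides of (\ref{eq:log}).}
\label{tab:relations}
\end{table}

For \(d=8,9,11,12\) the two relations are not proportional.
For \(d=10\) the determinant of the three relations is \(-38\cdot24\cdot150\cdot32819072\neq0\).
So in each case \(\bar A_d=0\).

It follows that all products of two of the generators \(s_4,s_5,s_6\) vanish in \(\bar A\).
Together with (\ref{eq:h}) this proves the lemma.
\end{proof}

For the lower bound we evaluate the two genera on the \(h_i\).

\begin{lemma}
\label{lem:lower}
The homomorphism
\[(\varphi_W,\varphi_\el):A\to\Q[G_4,G_6]\times\Q[\delta,\varepsilon]\]
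maps the \(\Q[s_2,s_3]\)-module generated by \(1,h_0,h_1,h_2\) isomorphically onto the ring described in Theorem~\ref{thm:B}.
The four elements are a basis of this module.
\end{lemma}
\begin{proof}
Equation (\ref{eq:main}) determines \(g\) from \(f\), and we solve it for the two series in (\ref{eq:special}).
For \(\sigma\) we have \(\mu=-\wp\sigma^2\).
The classical identity
\[\sigma(x+y)\sigma(x-y)=\sigma(x)^2\sigma(y)^2(\wp(y)-\wp(x))\]
shows that \(\varphi_W(g)=0\).

For \(f_\el\) we have \(\mu=\varepsilon f_\el^4-1\).
So the right hand side of (\ref{eq:main}) is
\[(f_\el(x)^2-f_\el(y)^2)(1+\varepsilon f_\el(x)^2f_\el(y)^2).\]
By Euler's addition formula,
\[f_\el(x+y)f_\el(x-y)=\frac{f_\el(x)^2-f_\el(y)^2}{1-\varepsilon f_\el(x)^2f_\el(y)^2}.\]
Hence the solution for \(f_\el\) is \(g=\varepsilon^2\).
Multiplying \(f\) by \(e^{cx^2}\) in (\ref{eq:main}) multiplies the solution \(g\) by \(e^{-4cK}\).
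Therefore \(\varphi_\el(g)=\varepsilon^2e^{-4\delta K/3}\), and \(h_0,h_1,h_2\) are mapped to
\[(0,\varepsilon^2),\qquad(0,-\tfrac43\delta\varepsilon^2),\qquad(0,\tfrac89\delta^2\varepsilon^2).\]

Let \(\alpha=\varphi_\el(s_2)\) and \(\beta=\varphi_\el(s_3)\).
By (\ref{eq:values}) we have \(\Q[\delta,\varepsilon]=\Q[\delta,\alpha]\) and
\[2835\beta=20\delta^3-540\alpha\delta.\]
So \(\alpha\) and \(\beta\) are algebraically independent, and \(\Q[\delta,\varepsilon]\) is free over \(\Q[\alpha,\beta]\) with basis \(1,\delta,\delta^2\).
Thus the images of \(h_0,h_1,h_2\) are a basis of the \(\Q[s_2,s_3]\)-module \(0\times\varepsilon^2\Q[\delta,\varepsilon]\).
Finally, again by (\ref{eq:values}), \(\varphi_W\) maps \(\Q[s_2,s_3]\) isomorphically onto \(\Q[G_4,G_6]\), and \(\varphi_\el=\psi\circ\varphi_W\) on \(\Q[s_2,s_3]\).
The lemma follows.
\end{proof}

We can now prove the second main result.

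\begin{theorem}
\label{thm:universal}
We have \(J=\ker\varphi_W\cap\ker\varphi_\el\).
The quotient \(A/J\) is a free \(\Q[s_2,s_3]\)-module with basis \(1,h_0,h_1,h_2\), and \((\varphi_W,\varphi_\el)\) maps it isomorphically onto the ring described in Theorem~\ref{thm:B}.
\end{theorem}
\begin{proof}
By Corollary~\ref{cor:mult} and Theorem~\ref{thm:bt}, both genera vanish on \(J\).
Let \(R\subset A\) be the \(\Q[s_2,s_3]\)-module generated by \(1,h_0,h_1,h_2\), and consider the maps
\[R\longrightarrow A/J\longrightarrow\Q[G_4,G_6]\times\Q[\delta,\varepsilon].\]
The first is surjective by Lemma~\ref{lem:upper}, and the composite is injective by Lemma~\ref{lem:lower}.
So the first map is bijective and the second is injective.
The basis and the image are given by Lemma~\ref{lem:lower}.
\end{proof}

\begin{cor}
\label{cor:final}
\begin{enumerate}
\item A genus of string manifolds with values in an integral domain containing \(\Q\) is multiplicative if and only if it factors through \(\varphi_W\) or through \(\varphi_\el\).
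\item The ideal \(J\) is zero in dimensions less than \(28\) and non-zero in dimension \(28\).
\end{enumerate}
\end{cor}
\begin{proof}
The kernel of a genus as in (1) is a prime ideal.
Such an ideal contains \(J=\ker\varphi_W\cap\ker\varphi_\el\) if and only if it contains one of the two kernels.

For (2), note that by (\ref{eq:h}) the module \(R\) from the previous proof coincides with \(A\) in degrees at most six, and that \(R\cap J=0\).
On the other hand \(s_7\notin R\), while \(A=R+J\).
\end{proof}

\begin{thebibliography}{CHS57}

\bibitem[BH59]{BH}
A.~Borel and F.~Hirzebruch,
\emph{Characteristic classes and homogeneous spaces, II},
Amer. J. Math. \textbf{81} (1959), 315--382.

\bibitem[BT89]{BT}
R.~Bott and C.~Taubes,
\emph{On the rigidity theorems of Witten},
J. Amer. Math. Soc. \textbf{2} (1989), 137--186.

\bibitem[CHS57]{CHS}
S.~S.~Chern, F.~Hirzebruch and J.-P.~Serre,
\emph{On the index of a fibered manifold},
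Proc. Amer. Math. Soc. \textbf{8} (1957), 587--596.

\bibitem[Des99]{De99}
A.~Dessai,
\emph{\(\mathrm{Spin}^c\)-manifolds with \(\mathrm{Pin}(2)\)-action},
Math. Ann. \textbf{315} (1999), 511--528.

\bibitem[Des00]{De00}
A.~Dessai,
\emph{Rigidity theorems for \(\mathrm{Spin}^{\C}\)-manifolds},
Topology \textbf{39} (2000), 239--258.

\bibitem[Des09]{De09}
A.~Dessai,
\emph{Some geometric properties of the Witten genus},
Contemp. Math. \textbf{504} (2009), 99--115.

\bibitem[HBJ92]{HBJ}
F.~Hirzebruch, T.~Berger and R.~Jung,
\emph{Manifolds and modular forms},
Aspects of Mathematics E20, Vieweg, Braunschweig, 1992.

\bibitem[Li26]{Li}
Y.~Li,
\emph{Cayley plane bundles, fibrewise positive scalar curvature, and the Witten genus},
preprint, arXiv:2611.37920 (2026).

\bibitem[Liu95]{Liu}
K.~Liu,
\emph{On modular invariance and rigidity theorems},
J. Differential Geom. \textbf{41} (1995), 343--396.

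\bibitem[McT10]{McT}
C.~McTague,
\emph{The Cayley plane and the Witten genus},
preprint, arXiv:1006.0728 (2010).

\bibitem[Och87]{Oc}
S.~Ochanine,
\emph{Sur les genres multiplicatifs d\'efinis par des int\'egrales elliptiques},
Topology \textbf{26} (1987), 143--151.

\bibitem[Sto96]{St}
S.~Stolz,
\emph{A conjecture concerning positive Ricci curvature and the Witten genus},
Math. Ann. \textbf{304} (1996), 785--800.

\bibitem[Tau89]{Ta}
C.~H.~Taubes,
\emph{\(S^1\) actions and elliptic genera},
Comm. Math. Phys. \textbf{122} (1989), 455--526.

\bibitem[Wie17]{Wi}
M.~Wiemeler,
\emph{A note on torus actions and the Witten genus},
Pacific J. Math. \textbf{286} (2017), 499--510.

\bibitem[Zag88]{Za}
D.~Zagier,
\emph{Note on the Landweber--Stong elliptic genus},
in: Elliptic curves and modular forms in algebraic topology, Lecture Notes in Math. 1326, Springer, 1988, 216--224.

\end{thebibliography}
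\end{document}
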